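\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar{\partial}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[K\"ahler--Einstein metrics on non-taut foliations]
{The theorems of Aubin and Yau on transversally K\"ahler foliations: the non-taut case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the basic complex Monge-Amp\`ere equation on transversally K\"ahler foliations of closed manifolds, with no tautness assumption. Although the basic $\p\bp$-lemma fails in this generality, we prove that a transverse K\"ahler--Einstein metric of negative scalar curvature exists if and only if the first Chern class is negative in basic de Rham cohomology.
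\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $M$ be a closed, connected, oriented manifold and $\cF$ a transversally K\"ahler foliation of $M$ of complex codimension $n\geq 1$. A form is {\em basic} if it is locally the pullback of a form on a transversal. In transverse holomorphic coordinates we write a transverse K\"ahler form and its Ricci form as
\begin{equation*}
	\omega=\sqrt{-1}\sum_{i,j} g_{i\bar j}\,dz^i\wedge d\bar z^j,
	\qquad \Ric(\omega)=-\ddb\log\det(g_{i\bar j}).
\end{equation*}
Both are closed and basic, and $\Ric(\omega)$ represents the class $2\pi c_1^B$ in the basic de Rham cohomology $H^2_B$. A class in $H^2_B$ is called {\em K\"ahler} if it contains a transverse K\"ahler form, and $c_1^B<0$ means that $-c_1^B$ is K\"ahler.

Given a transverse K\"ahler form $\omega_0$, we consider two problems.
\begin{enumerate}
\item {\em The prescribed volume form equation.} For a smooth basic function $F$, find a basic function $u$ and a constant $b$ such that
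\begin{equation}
\label{CY}
	(\omega_0+\ddb u)^n=e^{F+b}\omega_0^n,\qquad \text{with } \omega_0+\ddb u>0 .
\end{equation}
\item {\em The twisted K\"ahler--Einstein equation.} For a smooth closed basic $(1,1)$ form $\alpha\geq0$, find a transverse K\"ahler form $\omega$ such that
\begin{equation}
\label{KE}
	\Ric(\omega)=-\omega+\alpha .
\end{equation}
\end{enumerate}

When the leaves are points, these are the equations of Yau~\cite{Yau78} and Aubin~\cite{Aubin}. El Kacimi-Alaoui~\cite{EK} extended the theory to {\em homologically orientable} foliations, those with $H^{2n}_B\neq0$. By Masa~\cite{Masa} this is the same as being {\em taut}: the leaves are minimal for some bundle-like metric. The hypothesis is kept in later work, such as the flow approach of Bedulli, He and Vezzoni~\cite{BHV}, the transverse Wu--Yau theorem of Zhang and Zheng~\cite{ZZ}, and Marchidanu's recent proof of the transverse Aubin--Yau theorem~\cite{Mar}. As far as we know, both problems have remained open without it.

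Two things are lost on a non-taut foliation. Stokes' theorem for basic forms acquires a mean curvature term, and the basic $\p\bp$-lemma fails, as Jung and Richardson showed~\cite{JR}. The first loss can be handled like the torsion of a Hermitian metric, which leads to the following result.

\begin{theorem}
\label{theorem-CY}
For every smooth basic function $F$ there is a unique pair $(u,b)$, with $u$ smooth and basic and $\sup_M u=0$, which solves \eqref{CY}. Consequently, a basic form is the Ricci form of a transverse K\"ahler metric if and only if it equals $\Ric(\omega_0)-\ddb F$ for some real basic function $F$.
\end{theorem}

The second loss is more serious. If $c_1^B<0$, the form $-\Ric(\omega_0)$ differs from a K\"ahler form by an exact form that need not have a basic potential. Then \eqref{KE} does not reduce to a Monge-Amp\`ere equation with a positive reference form. Our main result is that the cohomological criterion holds nevertheless.

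\begin{theorem}
\label{theorem-KE}
Let $\cF$ be any transversally K\"ahler foliation of $M$. Equation \eqref{KE} has a smooth solution if and only if the class $[\alpha]-2\pi c_1^B\in H^2_B$ is K\"ahler, and the solution is unique. In particular, there is a transverse K\"ahler metric with $\Ric(\omega)=-\omega$ if and only if $c_1^B<0$.
\end{theorem}

\begin{remark}
The sign is essential. Carri\`ere's flow~\cite{Car} on the mapping torus of a hyperbolic matrix in $SL(2,\mathbb Z)$ is transversally modelled on the upper half plane, with holonomy generated by real translations and a dilation. The form $y^{-2}dx\wedge dy$ has the basic primitive $y^{-1}dx$. So the flow is not taut, and $c_1^B$ is at the same time negative, zero and positive. By Lemma~\ref{lemma-tau} below, it has no transverse metric with $\Ric(\omega)\geq0$. Thus the condition in Theorem~\ref{theorem-CY} cannot be replaced by a condition in $H^2_B$.
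\end{remark}

We record three consequences. The hypothesis of the first is never satisfied by a taut foliation.

\begin{corollary}
\label{corollary}
Let $\omega_0$ be a transverse K\"ahler form on $(M,\cF)$.
\begin{enumerate}
\item If $[\omega_0]=0$ in $H^2_B$, then $\cF$ has a unique transverse K\"ahler metric with $\Ric(\omega)=-\omega$.
\item For $t>0$, the equation $\omega=\omega_0-t\Ric(\omega)$ has a transverse K\"ahler solution if and only if $[\omega_0]-2\pi t\,c_1^B$ is K\"ahler.
\item If $c_1^B=0$, then $\cF$ has a Ricci-flat transverse K\"ahler metric if and only if it is taut.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (1) is an analogue of the theorem of Cheng and Yau~\cite{CY} on Einstein metrics for compact quotients of proper convex cones. Part (2) extends the existence theorem of La Nave and Tian~\cite{LT}. The existence statement in (3) is due to El Kacimi-Alaoui~\cite{EK}; we include it for comparison.
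\end{remark}

To prove Theorem~\ref{theorem-KE} we follow a path of metrics with $\Ric(\omega)\geq-\omega$, as in \cite{LT} and \cite{WY}, and bound $\Lambda=\sup_M\tr_\omega\omega_0$. The Schwarz lemma bounds $\log\Lambda$ by the oscillation of a barrier function, which is usually supplied by the $\p\bp$-lemma. We construct a barrier from the heat flow of $\omega$ instead. It is not bounded a priori, but we show that its oscillation is $O(\sqrt{\log\Lambda})$, and this is enough.

\section{The estimates for the Monge-Amp\`ere equation}
\label{section-MA}

We first fix notation. For a transverse K\"ahler form $\omega$, let $\Delta=g^{i\bar j}\p_i\p_{\bar j}$. We scale the associated transverse Riemannian metric $g$ so that $\Delta$ is its Laplacian; then $|du|=|\bp u|$ for real $u$. The operators $\nabla$ and $\dv$ are those of $g$ on a transversal. Objects attached to $\omega_0$ carry the subscript $0$. A continuous basic function attains its extrema on $M$, and these are local extrema on a transversal, so the maximum principle applies to local computations as usual.

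We use three facts about Riemannian foliations of closed manifolds.
\begin{enumerate}
\item[(a)] There is a bundle-like metric whose mean curvature form $\kappa$ is basic (Dom\'inguez~\cite{Dom}). Then $\kappa$ is closed~\cite{Ton}, and $\cF$ is taut if and only if $\kappa$ is the differential of a basic function (\'Alvarez L\'opez~\cite{AL}).
\item[(b)] Let $\nu$ be the leafwise volume form of this metric, and abbreviate $\int_M\Phi\wedge\nu$ to $\int\Phi$ for a basic $2n$-form $\Phi$. Rummler's formula~\cite{Ton} gives
\begin{equation}
\label{stokes}
	\int d\sigma=\int\kappa\wedge\sigma
	\qquad\text{for every basic $(2n-1)$-form $\sigma$.}
\end{equation}
\item[(c)] When $\kappa$ is basic, the Laplacian of $M$ commutes with the orthogonal projection of $L^2(M)$ onto the basic functions (Park and Richardson~\cite{PR}).
\end{enumerate}
The forms $\kappa$ and $\nu$ depend only on the leaf metric and the horizontal distribution, which we fix once and for all. Each $\omega$ then determines a bundle-like metric on $M$, with volume form proportional to $\omega^n\wedge\nu$. For this metric the divergence of a basic $1$-form $\zeta$ is $\dv\zeta-g(\kappa,\zeta)$. If $\widehat\Delta$ denotes its Laplacian, the elliptic operator
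\begin{equation*}
	L=\widehat\Delta+g(\kappa,d\,\cdot\,)
\end{equation*}
on $M$ agrees with $\Delta$ on basic functions. Let $P_t=e^{tL}$.

\begin{lemma}
\label{lemma-linear}
Let $\omega$ be a transverse K\"ahler form and $0<\delta<1$.
\begin{enumerate}
\item Any operator of the form $\Delta$ plus lower order terms with smooth basic coefficients is Fredholm of index zero from basic $C^{2,\delta}$ functions to basic $C^\delta$ functions.
\item $P_t$ preserves basic functions.
\item There is a smooth basic function $\gamma$ such that $d\mu=e^\gamma\omega^n\wedge\nu$ is a $P_t$-invariant probability measure. The closed basic form $\tau=\kappa-d\gamma$ satisfies
\begin{equation}
\label{tau-equation}
	\dv\tau=|\tau|^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By (c), $(1-\widehat\Delta)^{-1}$ and $e^{t\widehat\Delta}$ preserve basic functions. Hence $\widehat\Delta-1$ is an isomorphism between the spaces in (1), and the operators in question are compact perturbations of it. The operator $g(\kappa,d\,\cdot\,)$ also preserves basic functions, so (2) follows by Duhamel iteration.

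On basic functions the adjoint of $L$ is
\begin{equation*}
	L^*\rho=\dv(d\rho-\rho\kappa)-g(\kappa,d\rho-\rho\kappa).
\end{equation*}
It has index zero by (1), and it is not onto because $\int (L^*\rho)\,\omega^n=0$. So $L^*\rho=0$ for some smooth basic $\rho\not\equiv0$. Since $L$ has no zero order term, the kernel of $L^*$ on $M$ is spanned by a positive function. After scaling, $\rho=e^\gamma$ and $\mu$ has mass one. As $d\rho-\rho\kappa=-e^\gamma\tau$, the equation $L^*\rho=0$ is \eqref{tau-equation}.
\end{proof}

The form $\tau$ is the basic harmonic mean curvature of March, Min-Oo and Ruh~\cite{MMR}. For a basic function $v$ we write $\mean{v}=\int v\,\omega_0^n/\int\omega_0^n$. Suppose that $\theta$ is a real basic $(1,1)$ form and $\omega=\theta+\ddb u\geq0$, with $u$ basic. Then $L_0u\geq-C$. The Green function of $L_0$ is integrable and bounded below, and $\int_M L_0u\,d\mu_0=0$. Therefore
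\begin{equation}
\label{L1}
	\sup_M u\leq\mean{u}+C,\qquad \int(\tr_{\omega_0}\omega)\,\omega_0^n\leq C,
\end{equation}
where $C$ depends only on the background data and $\sup_M|\theta|_0$.

The zero order estimate uses the method of Cherrier~\cite{Ch} and Tosatti and Weinkove~\cite{TW}. As in Sun's treatment of torsion~\cite{Sun}, we integrate by parts twice, so that the error term carries a factor $1/p$.

\begin{lemma}
\label{lemma-C0}
Let $u$ be a smooth basic function with $\sup_Mu=0$, such that $\omega=\omega_0+\ddb u>0$ and $\omega^n\leq A\omega_0^n$. Then $u\geq-C$, where $C$ depends only on $A$ and the background data.
\end{lemma}

\begin{proof}
Let $v$ be a basic function and $S$ a closed basic $(n-1,n-1)$ form. Applying \eqref{stokes} to $\sqrt{-1}\,\bp v\wedge S$ and then to $\sqrt{-1}\,v\,\kappa^{1,0}\wedge S$, we find
\begin{equation}
\label{twice}
	\int\ddb v\wedge S=\int v\,\Xi\wedge S,\qquad
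	\Xi=\sqrt{-1}\left(\bp\kappa^{1,0}+\kappa^{1,0}\wedge\kappa^{0,1}\right).
\end{equation}
The form $\Xi$ is real because $d\kappa=0$. Choose $C_0\geq1$ with $\Xi\leq C_0\omega_0$, and put
\begin{equation*}
\begin{aligned}
	a_k&=\int e^{-pu}\,\omega^k\wedge\omega_0^{n-k},\\
	b_k&=\int e^{-pu}\sqrt{-1}\,\p u\wedge\bp u\wedge\omega^k\wedge\omega_0^{n-1-k}.
\end{aligned}
\end{equation*}
With $v=e^{-pu}$ and $S=\omega^k\wedge\omega_0^{n-1-k}$, identity \eqref{twice} gives
\begin{equation*}
	p^2b_k-p(a_{k+1}-a_k)\leq C_0a_k .
\end{equation*}
For $p\geq p_0=2C_0$ this implies $a_{k+1}\geq\frac12a_k+pb_k$, so that $Aa_0\geq a_n\geq2^{1-n}pb_0$. In other words,
\begin{equation}
\label{cherrier}
	\int|de^{-\frac p2u}|^2_0\,\omega_0^n\leq Cp\int e^{-pu}\omega_0^n,\qquad p\geq p_0 .
\end{equation}
Moser iteration with the Sobolev inequality of $M$ yields
\begin{equation*}
	e^{-p_0\inf u}\leq C\int e^{-p_0u}\omega_0^n .
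\end{equation*}
Hence, for a uniform constant $C'$, the set $\{u\leq\inf u+C'\}$ has volume at least $1/C'$. Since $\int|u|\,\omega_0^n\leq C$ by \eqref{L1}, the lemma follows.
\end{proof}

We prove Theorem~\ref{theorem-CY} together with the following statement, which is needed in the next section.

\begin{lemma}
\label{lemma-AY}
For every smooth basic $F$ there is a unique smooth basic $u$ with $\omega_0+\ddb u>0$ and $(\omega_0+\ddb u)^n=e^{u+F}\omega_0^n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem-CY} and Lemma~\ref{lemma-AY}]
For $0\leq t\leq1$ and $\omega=\omega_0+\ddb u$, consider the equations
\begin{equation*}
	\omega^n=e^{tF+b}\omega_0^n\qquad\text{and}\qquad\omega^n=e^{u+tF}\omega_0^n .
\end{equation*}
Both are solved by $u=0$, $b=0$ at $t=0$. Their linearizations are $(v,c)\mapsto\Delta v-c$, with $v$ taken modulo constants, and $v\mapsto\Delta v-v$. These maps are injective by the maximum principle, hence invertible by Lemma~\ref{lemma-linear}. So solvability is an open condition in $t$.

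The maximum principle gives $|b|\leq\sup|F|$ for the first equation and $|u|\leq\sup|F|$ for the second. By Lemma~\ref{lemma-C0}, $\osc u$ is bounded in both cases. In both cases we also have $\Ric(\omega)\leq C\omega_0$, so the pointwise inequality of Aubin~\cite{Aubin} and Yau~\cite{Yau78} reads
\begin{equation*}
	\Delta\log\tr_{\omega_0}\omega\geq-C\tr_\omega\omega_0 .
\end{equation*}
Since $\Delta u=n-\tr_\omega\omega_0$, the trace $\tr_\omega\omega_0$ is bounded at a maximum point of $\log\tr_{\omega_0}\omega-(C+1)u$. The equation bounds $\tr_{\omega_0}\omega$ at that point, and hence everywhere. Thus $\omega$ is uniformly equivalent to $\omega_0$. The interior Evans--Krylov estimate (see~\cite{TWWY}) and Schauder estimates on transversals bound all higher derivatives, so both equations are solvable at $t=1$.

Comparing two solutions at the extrema of their difference shows that $b$ is unique for the first equation and $u$ is unique for the second. For the first equation, the difference is then constant by the strong maximum principle. Finally, the statement on Ricci forms follows from the identity $\Ric(\omega)=\Ric(\omega_0)-\ddb\log(\omega^n/\omega_0^n)$.
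\end{proof}

\section{The estimates for the K\"ahler--Einstein equation}
\label{section-KE}

We begin with two lemmas about general transverse K\"ahler forms. Locally $\tau=-d\log H$ for a positive harmonic function $H$, so the first lemma is a case of Yau's gradient estimate~\cite{Yau75}.

\begin{lemma}
\label{lemma-tau}
If $\Ric(\omega)\geq-K\omega$ with $K\geq0$, then $|\tau|^2\leq2nK$. In particular, $\cF$ is taut if $\Ric(\omega)\geq0$.
\end{lemma}

\begin{proof}
With our scaling, the Ricci tensor of $g$ is at least $-Kg$. Since $\tau$ is closed, Bochner's formula and \eqref{tau-equation} give
\begin{equation*}
\begin{aligned}
	\frac12\Delta|\tau|^2&\geq|\nabla\tau|^2+g(\tau,d\dv\tau)-K|\tau|^2\\
	&\geq\frac{|\tau|^4}{2n}+g(\tau,d|\tau|^2)-K|\tau|^2 .
\end{aligned}
\end{equation*}
Evaluate this at a maximum point of $|\tau|^2$. If $K=0$, then $\kappa=d\gamma$.
\end{proof}

The second lemma is of Moser--Trudinger type; compare the inequality of Dinh, Marinescu and Vu~\cite{DMV} for complex Sobolev spaces. Its proof rests on the monotonicity that underlies Lelong numbers.

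\begin{lemma}
\label{lemma-MT}
Fix $A\geq1$ and a smooth $\bp$-closed basic $(0,1)$ form $\xi$. Let $\omega$ be a transverse K\"ahler form and $v$ a smooth complex valued basic function, with
\begin{equation*}
	\int(\tr_{\omega_0}\omega)\,\omega_0^n\leq A,\qquad|\bp v+\xi|_\omega\leq A .
\end{equation*}
Then there are constants $c,C>0$, depending only on $A$, $\xi$ and the background data, such that
\begin{gather}
\label{MT-integral}
	\int e^{c|v-\mean v|^2}\omega_0^n\leq C,\\
\label{MT-sup}
	\sup_M|v-\mean v|^2\leq C\log\Big(e+\sup_M\tr_{\omega_0}\omega\Big).
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $\mean v=0$. Choose finitely many foliated charts whose transversals contain the closed ball $\overline{B}_3\subset\mathbb C^n$, such that the parts lying over $B_1$ cover $M$.

Since $|\cdot|_0^2\leq(\tr_{\omega_0}\omega)\,|\cdot|^2_\omega$ on $1$-forms, $\bp v$ is bounded in $L^2(M)$. The interior elliptic estimate for $\bp$ on transversals gives $\|v\|_{W^{1,2}}\leq C(\|\bp v\|_{L^2}+\|v\|_{L^2})$. Basic holomorphic functions are constant by the maximum principle, so Rellich's theorem allows us to drop the last term. Hence
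\begin{equation}
\label{W12}
	\|v\|_{W^{1,2}(M)}\leq C .
\end{equation}

On $B_3$ write $\omega=\ddb\psi$ and $\xi=\bp q$, where $q$ is a fixed smooth function, and set $V=v+q$. Fix $x\in B_1$ and centre the coordinates at $x$. For $0<r\leq1$, let $f_r=f_r(x)$ denote the mean of a function $f$ over the sphere $\{|z|=r\}$. Put $D=\sum z^j\p_j$. Then $D+\bar D=r\p_r$, while $\sqrt{-1}(D-\bar D)$ generates rotations. Therefore
\begin{equation*}
	(Df)_r=(\bar Df)_r=\tfrac12\,r\p_rf_r .
\end{equation*}
By hypothesis, $|\bar DV|^2\leq A^2\sum g_{i\bar j}z^i\bar z^j=A^2D\bar D\psi$. Taking means,
\begin{equation*}
	|r\p_rV_r|^2\leq4A^2(D\bar D\psi)_r=A^2(r\p_r)^2\psi_r .
\end{equation*}
It follows that
\begin{equation}
\label{radial}
	\int_0^1|r\p_rV_r|^2\,\frac{dr}r\leq A^2\,\p_r\psi_r\big|_{r=1}\leq C,
\end{equation}
because $\p_r\psi_r|_{r=1}$ is a constant multiple of the Euclidean trace mass of $\omega$ on the unit ball about $x$. The Cauchy--Schwarz inequality now gives $|V_r-V_1|^2\leq C\log(1/r)$. Moreover $|V_1|\leq C$ by \eqref{W12} and the trace inequality. Thus
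\begin{equation}
\label{means}
	|v_r(x)|\leq C\sqrt{\log(e/r)}\qquad\text{for } x\in B_1,\ 0<r\leq1 .
\end{equation}

By \eqref{W12} we have $\|v-v_r\|_{L^1(B_1)}\leq Cr$. So the subset of $B_1$ where $|v|>1+C\sqrt{\log(e/r)}$ has volume at most $Cr$, for every $r\leq1$. This proves \eqref{MT-integral}.

Finally, let $R=e+\sup_M\tr_{\omega_0}\omega$. Then $|\bar DV|\leq C\sqrt R\,|z|$, and hence $|V(x)-V_r(x)|\leq C\sqrt R\,r$. Taking $r=R^{-1/2}$ in \eqref{means} proves \eqref{MT-sup}.
\end{proof}

Assume now that $[\alpha]-2\pi c_1^B$ is K\"ahler, and take the background form $\omega_0$ in this class. Then
\begin{equation}
\label{theta}
	\theta:=\alpha-\Ric(\omega_0)=\omega_0+d\eta
\end{equation}
for a real basic $1$-form $\eta$. Since $d\eta$ has type $(1,1)$, the form $\xi=-2\sqrt{-1}\,\eta^{0,1}$ satisfies
\begin{equation}
\label{xi}
	\bp\xi=0,\qquad d\eta=\re(\sqrt{-1}\,\p\xi).
\end{equation}
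Let $I$ be the set of $s\geq0$ such that $\theta+s\omega_0+\ddb u>0$ for some smooth basic $u$. It contains all large $s$; fix $s_1\in I$. For $s\in I$, Lemma~\ref{lemma-AY}, applied with this positive form as reference, provides a smooth basic $\varphi$ such that
\begin{equation}
\label{path}
	\omega=\theta+s\omega_0+\ddb\varphi>0,\qquad\omega^n=e^\varphi\omega_0^n .
\end{equation}
Consequently
\begin{equation}
\label{ricci}
	\Ric(\omega)=-\omega+\alpha+s\omega_0\geq-\omega .
\end{equation}

From now on $\Delta$, $P_t$, $\gamma$, $\mu$, $\tau$ and pointwise norms refer to the metric \eqref{path}, and $c$, $C$ denote positive constants independent of $s\in I\cap[0,s_1]$. The maximum principle and \eqref{L1} give
\begin{equation}
\label{first-bounds}
	\varphi\leq C,\qquad\varphi\leq\mean\varphi+C,\qquad\int(\tr_{\omega_0}\omega)\,\omega_0^n\leq C .
\end{equation}
Put $h=\tr_\omega\omega_0$. The trace of \eqref{path} is
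\begin{equation}
\label{trace}
	\Delta\varphi=n-(1+s)h-\tr_\omega d\eta .
\end{equation}

\begin{lemma}
\label{lemma-average}
We have
\begin{equation}
\label{average}
	\int_Mh\,d\mu\leq C,\qquad\int e^{2(\gamma+\varphi)}\omega_0^n\leq C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ricci} and Lemma~\ref{lemma-tau}, $|\tau|^2\leq2n$. Also $|\eta|^2\leq Ch$. Applying \eqref{stokes} to $e^\gamma\eta\wedge\omega^{n-1}$, we obtain
\begin{equation*}
	\left|\int_M\tr_\omega d\eta\;d\mu\right|
	=n\left|\int e^\gamma\,\tau\wedge\eta\wedge\omega^{n-1}\right|
	\leq C\left(\int_Mh\,d\mu\right)^{\frac12}.
\end{equation*}
Since $\int_M\Delta\varphi\,d\mu=0$, integrating \eqref{trace} gives the first inequality.

The form $\kappa^{0,1}$ is $\bp$-closed, and $\bp\gamma-\kappa^{0,1}=-\tau^{0,1}$ is bounded with respect to $\omega$. So \eqref{MT-integral} holds for $v=\gamma$. As $\int e^{\gamma+\varphi}\omega_0^n=1$, Jensen's inequality gives $\mean\gamma+\mean\varphi\leq C$. Together with \eqref{first-bounds}, this shows that $\gamma+\varphi\leq\gamma-\mean\gamma+C$, and the second inequality follows.
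\end{proof}

The next lemma converts integral bounds into pointwise ones. It plays the part of the diameter estimate of Fu, Guo and Song~\cite{FGS} for closed K\"ahler manifolds with Ricci curvature bounded below.

\begin{lemma}
\label{lemma-heat}
For every continuous basic function $f\geq0$,
\begin{equation}
\label{heat}
	\sup_MP_1f\leq C\int_Mf\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a positive basic solution of $\p_tu=\Delta u$ for $t>0$, and put $\ell=\log u$. By \eqref{ricci}, the Li--Yau inequality~\cite{LY} gives
\begin{equation}
\label{LY}
	|d\ell|^2\leq2(\p_t\ell+C_1)\qquad\text{for } t\geq1,
\end{equation}
with $C_1=C_1(n)>0$. Indeed, its proof on a closed manifold consists of a local computation for $t(|d\ell|^2-2\p_t\ell)$ and the maximum principle. This function is basic, so the proof applies here without change. In particular $\p_t\ell\geq-C_1$ for $t\geq1$.

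Let $e^N$ be the least constant for which \eqref{heat} holds. It is finite because $P_1$ has a smooth kernel on $M$, and we may assume $N\geq1$. Choose $f\geq0$ and $x_0\in M$ with $\int_Mf\,d\mu=1$ and $P_1f(x_0)\geq e^N/2$, and take $u=1+P_tf$. For $t\geq1$ we have
\begin{equation*}
	1\leq u\leq2e^N,\qquad\int_Mu\,d\mu=2 .
\end{equation*}
Put $a=e^{-C_1}/4$ and $E=\{u(\cdot,1)>ae^N\}$. We estimate $\mu(E)$ from both sides.

By \eqref{LY}, $u(x_0,2)\geq2ae^N$. Applying the definition of $N$ to the function $(u(\cdot,1)-ae^N)_+$, we get
\begin{equation*}
	2ae^N\leq P_1\big(u(\cdot,1)\big)(x_0)\leq ae^N+2e^{2N}\mu(E),
\end{equation*}
and so
\begin{equation}
\label{E-lower}
	\mu(E)\geq\frac a2\,e^{-N}.
\end{equation}

For the upper bound, set
\begin{equation*}
	T=\frac N{2C_1},\qquad w=\frac1T\int_1^{1+T}\ell\,dt .
\end{equation*}
Since $0\leq\ell\leq N+1$, inequality \eqref{LY} gives
\begin{equation*}
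	|dw|^2\leq\frac1T\int_1^{1+T}|d\ell|^2\,dt\leq\frac{2(N+1)}T+2C_1\leq10\,C_1 .
\end{equation*}
Thus \eqref{MT-integral} holds for $v=w$, with $\xi=0$ in Lemma~\ref{lemma-MT}. By \eqref{average} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{w-integral}
	\int_Me^{c|w-\mean w|^2}d\mu\leq C
\end{equation}
after decreasing $c$. Jensen's inequality gives $\int_Mw\,d\mu\leq\log2$, so \eqref{w-integral} implies $\mean w\leq C$. On $E$ we have
\begin{equation*}
	w\geq N+\log a-C_1T=\frac N2+\log a .
\end{equation*}
Hence $\mu(E)\leq Ce^{-cN^2/16}$ once $N$ exceeds a uniform constant. Comparing this with \eqref{E-lower}, we conclude that $N\leq C$.
\end{proof}

\begin{lemma}
\label{lemma-main}
We have $\tr_\omega\omega_0\leq C$ on $M$.
\end{lemma}

\begin{proof}
Let $\Lambda=e+\sup_Mh$. By Lemmas~\ref{lemma-average} and~\ref{lemma-heat},
\begin{equation}
\label{P1h}
	P_1h\leq C .
\end{equation}
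With $\xi$ as in \eqref{xi}, define
\begin{equation*}
	\sigma=\tr_\omega(\sqrt{-1}\,\p\xi),\qquad
	v(t)=\int_0^tP_{t'}\sigma\,dt',\qquad\xi(t)=\xi+\bp v(t).
\end{equation*}
These are basic, and
\begin{equation}
\label{v-equation}
	\p_tv=P_t\sigma=\Delta v+\sigma,\qquad\re\sigma=\tr_\omega d\eta .
\end{equation}
Since $\xi$ is a fixed form, $|\sigma|+|\xi|^2\leq Ch$.

Locally $\xi=\bp q$ and $\Delta q=\sigma$. Thus $\xi(t)=\bp(q+v)$, where $q+v$ solves the heat equation. Bochner's formula and \eqref{ricci} give
\begin{equation*}
	(\p_t-\Delta)|\xi(t)|^2\leq|\xi(t)|^2 .
\end{equation*}
By the maximum principle and \eqref{P1h},
\begin{equation}
\label{smoothed}
	|\xi(1)|^2\leq e\,P_1|\xi|^2\leq C,\qquad|P_1\sigma|\leq C .
\end{equation}
We may therefore apply Lemma~\ref{lemma-MT} to $v(1)$. By \eqref{path} and \eqref{first-bounds},
\begin{equation*}
	\tr_{\omega_0}\omega\leq n\,e^\varphi h^{n-1}\leq C\Lambda^{n-1},
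\end{equation*}
so \eqref{MT-sup} shows that the function $G=\re\big(v(1)-\mean{v(1)}\big)$ satisfies
\begin{equation}
\label{G-bound}
	|G|\leq C\sqrt{\log\Lambda}.
\end{equation}

Our barrier is $U=\varphi-G$. The term $\tr_\omega d\eta$ cancels between \eqref{trace} and \eqref{v-equation}, and \eqref{smoothed} gives
\begin{equation}
\label{barrier}
	\Delta U=n-(1+s)h-\re P_1\sigma\leq C-h .
\end{equation}
At a minimum point of $U$ we thus have $h\leq C$. There $e^\varphi=\omega^n/\omega_0^n\geq(n/h)^n$, so $\varphi\geq-C$ at that point. Since $\varphi\leq C$ everywhere, \eqref{G-bound} implies
\begin{equation}
\label{osc}
	\osc U\leq C\sqrt{\log\Lambda}.
\end{equation}

Let $B\geq0$ be an upper bound for the transverse bisectional curvature of $\omega_0$. By \eqref{ricci}, the Chern--Lu inequality~\cite{Lu} gives $\Delta\log h\geq-1-Bh$. Combining this with \eqref{barrier},
\begin{equation*}
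	\Delta\big(\log h-(B+1)U\big)\geq h-C .
\end{equation*}
Hence $h\leq C$ at a maximum point of $\log h-(B+1)U$, and
\begin{equation*}
	\log\Lambda\leq C+(B+1)\osc U\leq C+C\sqrt{\log\Lambda}.
\end{equation*}
This bounds $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-KE}]
A solution of \eqref{KE} represents $[\alpha]-2\pi c_1^B$, so the condition is necessary.

Conversely, suppose that this class is K\"ahler. By Lemma~\ref{lemma-main}, there is $c>0$ such that the metrics \eqref{path} satisfy $\omega\geq2c\,\omega_0$ for all $s\in I\cap[0,s_1]$. For each such $s$ we have
\begin{equation*}
	\theta+(s-c)\omega_0+\ddb\varphi>0,
\end{equation*}
and so $\max\{s-c,0\}\in I$. Starting from $s_1$, we reach $0\in I$ in finitely many steps. At $s=0$, equation \eqref{ricci} is \eqref{KE}.

If $\omega$ and $\omega'$ both solve \eqref{KE}, then $\omega'=\omega+\ddb u$ with $u=\log(\omega'^n/\omega^n)$. The uniqueness in Lemma~\ref{lemma-AY} gives $u=0$.
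\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary}]
(1) For large $A$, the form $A\omega_0-\Ric(\omega_0)$ is positive and represents $-2\pi c_1^B$. So $c_1^B<0$, and Theorem~\ref{theorem-KE} applies.

(2) A form $\omega$ solves this equation exactly when $\omega/t$ solves \eqref{KE} with $\alpha=\omega_0/t$.

(3) Tautness is necessary by Lemma~\ref{lemma-tau}. If $\cF$ is taut, the basic $\p\bp$-lemma of~\cite{EK} gives $\Ric(\omega_0)=\ddb F$ with $F$ basic, and Theorem~\ref{theorem-CY} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J. A. \'Alvarez L\'opez, {\em The basic component of the mean curvature of Riemannian foliations}, Ann. Global Anal. Geom. {\bf 10} (1992), 179--194.

\bibitem{Aubin} T. Aubin, {\em \'Equations du type Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. {\bf 102} (1978), 63--95.

\bibitem{BHV} L. Bedulli, W. He and L. Vezzoni, {\em Second-order geometric flows on foliated manifolds}, J. Geom. Anal. {\bf 28} (2018), 697--725.

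\bibitem{Car} Y. Carri\`ere, {\em Flots riemanniens}, Ast\'erisque {\bf 116} (1984), 31--52.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, {\em The real Monge-Amp\`ere equation and affine flat structures}, Proceedings of the 1980 Beijing Symposium on Differential Geometry and Differential Equations, Science Press, Beijing, 1982, 339--370.

\bibitem{Ch} P. Cherrier, {\em \'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. {\bf 111} (1987), 343--385.

\bibitem{DMV} T.-C. Dinh, G. Marinescu and D.-V. Vu, {\em Moser-Trudinger inequalities and complex Monge-Amp\`ere equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 24} (2023).

\bibitem{Dom} D. Dom\'inguez, {\em Finiteness and tenseness theorems for Riemannian foliations}, Amer. J. Math. {\bf 120} (1998), 1237--1276.

\bibitem{EK} A. El Kacimi-Alaoui, {\em Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. {\bf 73} (1990), 57--106.

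\bibitem{FGS} X. Fu, B. Guo and J. Song, {\em Geometric estimates for complex Monge-Amp\`ere equations}, J. Reine Angew. Math. {\bf 765} (2020), 69--99.

\bibitem{JR} S. D. Jung and K. Richardson, {\em The mean curvature of transverse K\"ahler foliations}, arXiv:1808.10289.

\bibitem{LT} G. La Nave and G. Tian, {\em A continuity method to construct canonical metrics}, Math. Ann. {\bf 365} (2016), 911--921.

\bibitem{LY} P. Li and S.-T. Yau, {\em On the parabolic kernel of the Schr\"odinger operator}, Acta Math. {\bf 156} (1986), 153--201.

\bibitem{Lu} Y.-C. Lu, {\em Holomorphic mappings of complex manifolds}, J. Differential Geom. {\bf 2} (1968), 299--312.

\bibitem{MMR} P. March, M. Min-Oo and E. A. Ruh, {\em Mean curvature of Riemannian foliations}, Canad. Math. Bull. {\bf 39} (1996), 95--105.

\bibitem{Mar} V. Marchidanu, {\em An Aubin-Yau theorem for transversally K\"ahler foliations}, arXiv:2506.03987.

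\bibitem{Masa} X. Masa, {\em Duality and minimality in Riemannian foliations}, Comment. Math. Helv. {\bf 67} (1992), 17--27.

\bibitem{PR} E. Park and K. Richardson, {\em The basic Laplacian of a Riemannian foliation}, Amer. J. Math. {\bf 118} (1996), 1249--1275.

\bibitem{Sun} W. Sun, {\em On a class of fully nonlinear elliptic equations on closed Hermitian manifolds II: $L^\infty$ estimate}, arXiv:1407.7630.

\bibitem{Ton} Ph. Tondeur, {\em Geometry of Foliations}, Birkh\"auser, Basel, 1997.

\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang, {\em $C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations {\bf 54} (2015), 431--453.

\bibitem{TW} V. Tosatti and B. Weinkove, {\em The complex Monge-Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. {\bf 23} (2010), 1187--1195.

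\bibitem{WY} D. Wu and S.-T. Yau, {\em Negative holomorphic curvature and positive canonical bundle}, Invent. Math. {\bf 204} (2016), 595--604.

\bibitem{Yau75} S.-T. Yau, {\em Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. {\bf 28} (1975), 201--228.

\bibitem{Yau78} S.-T. Yau, {\em On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

\bibitem{ZZ} Y. Zhang and T. Zheng, {\em Positivity in foliated manifolds and geometric applications}, arXiv:2109.03996.

\end{thebibliography}

\end{document}
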